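\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\hD}{\hat D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Positive Energy in the Randall-Sundrum Brane World}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energetic stability of the Randall-Sundrum (RS) single-brane
solution without linearizing the Einstein equation. We consider asymptotically
RS initial data on a spin manifold, with black holes and with bulk and brane
matter obeying the dominant energy condition. The constraints suppress the scalar
and vector fields near infinity. This reduces the five-dimensional Witten
charge to the ADM four-momentum $(E,\vec P)$ measured on the brane. We prove
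that $E\ge|\vec P|$, and that equality holds only for slices of the RS
solution. Every positive mass occurs. For spin manifolds this answers a
question of Sasaki, Shiromizu and Maeda.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-introduction}

In the Randall-Sundrum model~\cite{RS} a 3-brane of positive tension bounds two
copies of a region of ${\rm AdS}_5$, and a normalizable zero mode supplies
four-dimensional gravity. Myung, Kang and Lee~\cite{MKL} examined the
stability of this background. They argued that the linearized equations in the
de Donder gauge force $h_{55}=h_{5\mu}=0$, and they found that the remaining
massless and massive modes have positive norm. The linear theory with sources
and brane bending was worked out in Refs.~\cite{GT,GKR}, and decay estimates
for its master equation were proved by Bachelot~\cite{Bachelot}.

However, a linear analysis cannot tell whether the RS solution is the state of
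lowest energy. The four-dimensional positive energy theorem~\cite{SY,Witten}
does not decide this either. The Einstein equation on the brane contains a
projection of the bulk Weyl tensor~\cite{SMS}, and Sasaki, Shiromizu and
Maeda~\cite{SSM} found that it acts as a negative energy density around a
source. They left the positivity of the ADM energy on the brane as an open
problem calling for a global nonlinear analysis. We are not aware of a
solution.

Spinor proofs of positivity are known for asymptotically AdS
spaces~\cite{GHW,GHHP,CH} and for smooth domain walls~\cite{FNSS}. The closest
work concerns manifolds asymptotic to a horoball in hyperbolic space, which is
the spatial geometry of the RS solution. Chai~\cite{Chai1} defined a mass for
them, and Almaraz and de Lima~\cite{AdL} proved a positive mass theorem for
time-symmetric spin data. These works use the usual hyperbolic fall-off
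$e^{-\sigma d}$, where $d$ is the geodesic distance and $\sigma>2$ in our
dimension. On the brane $e^{d}\sim r^2$, so the perturbation must decay faster
than $r^{-4}$. This excludes the Newtonian potential, and with it every
configuration of nonzero ADM energy.

In this paper we admit the Newtonian fall-off and prove that the ADM
four-momentum on the brane is future timelike, unless the data are a slice of
the RS solution. The data need not be small or time-symmetric. They may have any
spin topology, other ends, and horizons which meet the brane. The method is
Witten's~\cite{Witten}, in its AdS and black hole
versions~\cite{GHW,GHHP}. Our boundary condition is of the type used in
Refs.~\cite{AdL,ALM,Chai2}. The new ingredients are the reduction of the bulk
charge to the brane, a weighted estimate which takes the place of the AdS mass
gap, and the analysis of the case $E=|\vec P|$.

\section{Constraint Analysis}
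\label{sec-constraint}

We work on one side of the $Z_2$-symmetric brane, with signature $(-++++)$ and
unit AdS radius. The Einstein equation and the junction condition are
\beq
G_{MN}-6g_{MN}=8\pi G_5T_{MN},\qquad
{\cal K}_{\mu\nu}-{\cal K}q_{\mu\nu}=-3q_{\mu\nu}+4\pi G_5S_{\mu\nu}.
\label{EEQ}
\eeq
Here $q$ is the metric of the brane, ${\cal K}=\nabla N$ is its extrinsic
curvature for the normal $N$ pointing out of the bulk, and $S_{\mu\nu}$ is the
brane stress tensor without the RS tension. The RS solution is
\beq
ds^2=z^{-2}(-dt^2+d\vec x^{\,2}+dz^2),\qquad z\ge1.
\label{RS}
\eeq
Our $z$ is the function $H$ of Ref.~\cite{MKL}. The indices take the values
$i,j,l,m=1,2,3,5$ and $a,b,c,d,e=1,2,3$, and repeated indices are summed.

Let $(M,g,K)$ be smooth initial data on a connected four-manifold with
boundary. We denote the timelike unit normal by $u$, so that $K=\nabla u$. The
constraints and the dominant energy condition in the bulk read
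\beq
2\mu=R+12+(\tr K)^2-|K|^2,\qquad J_j=\nabla_iK_{ij}-\nabla_j\tr K,\qquad
\mu\ge|J|.
\label{DEC}
\eeq
Let $\nu$ be the outward unit normal of $\partial M$ in $M$, and put
$B_{ab}=\nabla_a\nu_b$ and $\Theta=B_{aa}$ in an orthonormal frame of
$\partial M$. The tilt of the brane is described by a function $\theta$ with
$|\theta|<\pi/2$, through $N=(\nu+\sin\theta\,u)/\cos\theta$. We define
\beq
\mu_b=\Theta+\sin\theta\,K_{aa}-3\cos\theta,\qquad
j_a=-\nabla_a\theta-\cos\theta\,K_{a\nu}.
\eeq
By Eq.(\ref{EEQ}) these are $4\pi G_5\cos\theta$ times $S(\hat u,\hat u)$ and
$S(\hat u,e_a)$, where $\hat u=(u+\sin\theta\,\nu)/\cos\theta$. Hence the
dominant energy condition on the brane gives
\beq
\mu_b\ge|j|.
\label{BDEC}
\eeq
For $\theta\equiv\pm\pi/2$ the same inequality says that the boundary is past
or future weakly outer trapped. We call such a part of the boundary a horizon.

We assume that $M$ is spin and complete as a metric space, and that
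Eqs.(\ref{DEC}) and (\ref{BDEC}) hold. The boundary consists of branes and of a
compact horizon, which may be empty. If the horizon meets a brane, it does so at
a right angle, and $\theta=0$ on the brane near the intersection.

We further assume that $M$ has an asymptotically RS end. This is a closed subset
$\{z\ge1,\ \rho\ge\rho_0\}$, attached to the rest of $M$ along $\rho=\rho_0$,
where $r=|\vec x|$ and $\rho^2=r^2+z^2$. Its boundary $z=1$ is a brane with
$\theta=0$. In the end we write
\beq
g=z^{-2}\tilde g,\qquad \tilde g_{ij}=\delta_{ij}+h_{ij},\qquad
K=z^{-1}\tilde K,
\eeq
and require, for some $\tau$ with $\frac12<\tau\le1$,
\begin{align}
&h_{ij}=O_2(\rho^{-\tau}),\qquad \tilde K_{ij}=O_1(\rho^{-1-\tau}),
\nonumber\\
&\mu=O(z^2\rho^{-2-2\tau}),\qquad \mu_b=O(r^{-2-2\tau}).
\label{falloff}
\end{align}
Here $O_n$ means that each of the first $n$ coordinate derivatives gains a power
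of $\rho^{-1}$. The field of a static source~\cite{GT,GKR} decays as $1/\rho$,
which corresponds to $\tau=1$. No fall-off is assumed in any other end.

The ADM energy and momentum of the brane, in units $G_N=1$, are
\begin{align}
E&=\frac1{16\pi}\lim_{n\to\infty}\oint_{\partial\Omega_n}
(\partial_bh_{ab}-\partial_ah_{bb})\big|_{z=1}\,dS_a,\nonumber\\
P_b&=\frac1{8\pi}\lim_{n\to\infty}\oint_{\partial\Omega_n}
(K_{ab}-K_{cc}\delta_{ab})\big|_{z=1}\,dS_a.
\label{ADM}
\end{align}
The $\Omega_n\subset\R^3$ are bounded piecewise smooth domains which contain
balls $r\le r_n$ with $r_n\to\infty$ and satisfy
\beq
\oint_{\partial\Omega_n}r^{-3/2-\tau}dS\to0.
\label{admissible}
\eeq
Large balls are an example. Our main result is the following.

\medskip\noindent
{\it Under these assumptions the limits (\ref{ADM}) exist, do not depend on
the choice of $\Omega_n$, and satisfy $E\ge|\vec P|$. If $E=|\vec P|$, then
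$E=0$, there is no matter and no horizon, and $(M,g,K)$ is a spacelike graph
$t=t(\vec x,z)$ over the whole half-space $z\ge1$ in the RS solution
(\ref{RS}).}
\medskip

We first find what the constraints say about the components along the fifth
direction. Let $\lambda=|dz|_{\tilde g}$, so that $\lambda^2=1-h_{55}+O(h^2)$.
After the conformal transformation, Eq.(\ref{DEC}) becomes
\begin{align}
2\mu&=z^2\big[\tilde R+(\tr\tilde K)^2-|\tilde K|^2\big]
+6z\tilde\Delta z+12(1-\lambda^2),\\
J&=z\big[{\rm div}\,\tilde K-d\,\tr\tilde K\big]
-3\tilde K(\tilde\nabla z,\cdot),
\end{align}
where all operations refer to $\tilde g$. The last term in each equation has no
derivative of $h$ or $\tilde K$, and we solve for it. We use
Eq.(\ref{falloff}), $z\le\rho$, and the bound $O(z\rho^{-2-2\tau})$ on the
coordinate components of $J$. This gives
\beq
\lambda-1=O(z\rho^{-1-\tau}),\qquad
\tilde K(\tilde\nabla z,\cdot)=O(z\rho^{-2-\tau}).
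\label{choice}
\eeq
We also have $\partial^2\lambda=O(\rho^{-2-\tau})$. Taylor's formula with a step
$\frac12(z\rho)^{1/2}$ along $x^a$ then gives
\beq
\partial_a\lambda=O(z^{1/2}\rho^{-3/2-\tau}).
\label{dlambda}
\eeq
Thus at fixed $z$ the scalar and vector fields in Eq.(\ref{choice}) decay one
power faster than was assumed. This is the asymptotic form of the RS choice
which we need. It follows from the nonlinear constraints, with no gauge
condition beyond Eq.(\ref{falloff}).

\section{Spinor Analysis}
\label{sec-spinor}

We use four-component spinors on $M$ with a positive inner product
$\la\,,\ra$ and Hermitian matrices obeying
$\{\gamma_i,\gamma_j\}=2\delta_{ij}$. We put
\beq
\gamma_{ij}=\tfrac12[\gamma_i,\gamma_j],\qquad
\beta=\gamma_1\gamma_2\gamma_3\gamma_5,\qquad \gamma_0=i\beta,\qquad
\alpha_i=\gamma_i\gamma_0 .
\eeq
The $\alpha_i$ are Hermitian and $\alpha_i\alpha_j=\gamma_i\gamma_j$. The spin
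connection is $\nabla=d+\frac14\omega_{ij}\gamma_{ij}$ with
$\omega_{ij}=g(e_i,\nabla e_j)$. For $s=\pm1$ we introduce
\beq
\hn_i=\nabla_i+A_i,\qquad A_i=\tfrac12K_{ij}\alpha_j-\tfrac s2\gamma_i,\qquad
\hD_s=\gamma_i\hn_i=\gamma_i\nabla_i+\tfrac12\tr K\,\gamma_0-2s.
\eeq
Until the last part of this section we suppose that the horizon does not meet a
brane, so that $\partial M$ is smooth.

Consider the vector $W_i=-\re\la\psi,\gamma_{ij}\hn_j\psi\ra$. The $A_i$ are
Hermitian, and $\{A_i,\gamma_{ij}\}=0$ because $K$ is symmetric. The Clifford
algebra and the Lichnerowicz formula give
$-\gamma_{ij}[\hn_i,\hn_j]=\mu+J_j\alpha_j$. Hence one has Witten's identity
\beq
\nabla_iW_i=|\hn\psi|^2-|\hD_s\psi|^2
+\tfrac12\la\psi,(\mu+J_j\alpha_j)\psi\ra .
\label{Witten}
\eeq
On $\partial M$ we impose
\beq
\Gamma_s\psi=\psi,\qquad
\Gamma_s=s\cos\theta\,\gamma_\nu+\sin\theta\,\alpha_\nu .
\label{BC}
\eeq
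Here $\Gamma_s$ is a Hermitian involution which anticommutes with
$\gamma_\nu\gamma_a$. Differentiating Eq.(\ref{BC}) along the boundary gives
$(1-\Gamma_s)\nabla_a\psi=(B_{ab}\gamma_b\gamma_\nu
-s\nabla_a\theta\,\gamma_0)\psi$. It follows that
\beq
\la\psi,\gamma_\nu\gamma_a\nabla_a\psi\ra
=\tfrac12\la\psi,(\Theta-s\nabla_a\theta\,\gamma_\nu\alpha_a)\psi\ra .
\eeq
Further, $\gamma_\nu\gamma_aA_a=\frac12(K_{aa}\alpha_\nu-K_{a\nu}\alpha_a
-3s\gamma_\nu)$. In an expectation value any matrix $X$ may be replaced by
$\frac12\{X,\Gamma_s\}$. This replaces $\alpha_\nu$, $\alpha_a$, $\gamma_\nu$
by $\sin\theta$, $s\cos\theta\,\gamma_\nu\alpha_a$, $s\cos\theta$,
respectively. We obtain
\beq
W_\nu=-\tfrac12\la\psi,(\mu_b+sj_a\gamma_\nu\alpha_a)\psi\ra .
\label{Wnu}
\eeq
This leads to the quadratic form
\beq
Q(\psi)=\int_M\Big[|\hn\psi|^2+\tfrac12\la\psi,(\mu+J_j\alpha_j)\psi\ra\Big]
+\tfrac12\int_{\partial M}\la\psi,(\mu_b+sj_a\gamma_\nu\alpha_a)\psi\ra .
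\label{Q}
\eeq
Each of its three terms is nonnegative by Eqs.(\ref{DEC}) and (\ref{BDEC}). Let
${\cal C}_s$ be the space of smooth spinors of compact support which obey
Eq.(\ref{BC}). With $\|\cdot\|$ the norm of $L^2(M)$, we have
\beq
\|\hD_s\chi\|^2=Q(\chi)\ge\|\hn\chi\|^2,\qquad\chi\in{\cal C}_s .
\label{coercive}
\eeq

Next we go to the end. We choose the $\tilde g$-orthonormal frame with
$\tilde e_5=-\tilde\nabla z/\lambda$ and
$\tilde e_a=(\delta_{ab}-\frac12h_{ab}+\cdots)\partial_b$, where the matrix is
the inverse square root of $\tilde g_{ab}$. Then $e_i=z\tilde e_i$, and
$e_5=\nu$ on the brane. For $\psi=z^{-1/2}\phi$ the conformal transformation of
the spin connection gives
\beq
\hn_i\psi=z^{1/2}\Big[\tilde\nabla_i+\tfrac12\tilde K_{ij}\alpha_j
+\frac1{2z}\gamma_i(\lambda\gamma_5-s)\Big]\phi .
\label{conformal}
\eeq
Let $\phi_-=\frac12(1-s\gamma_5)\phi$. Because $(\lambda-1)/z=O(\rho^{-1-\tau})$
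by Eq.(\ref{choice}), this takes the form
\begin{align}
&z^{-1/2}\hn_i\psi=L_i\phi+O(\rho^{-\tau})\,\partial\phi
+O(\rho^{-1-\tau})\,\phi,\label{model}\\
&L_a\phi=\partial_a\phi-\frac sz\gamma_a\phi_-,\qquad
L_5\phi=-\partial_z\phi+\frac1z\phi_- .\nonumber
\end{align}

We now show that $\|\hn\chi\|$ controls $\chi=z^{-1/2}\phi\in{\cal C}_s$. The
spinor $\eta=\phi_-/z$ vanishes at $z=1$ by Eq.(\ref{BC}), and
$(L_5\phi)_-=-z\partial_z\eta$. Integration by parts gives
$\int z^{-3}|\eta|^2dz=\int z^{-2}\re\la\eta,\partial_z\eta\ra dz$. By the
Schwarz inequality,
\beq
\int_1^\infty z^{-3}|\phi_-/z|^2dz\le\int_1^\infty z^{-3}|L_5\phi|^2dz .
\eeq
Therefore $L\phi$ controls all of $\partial\phi$ in the measure $z^{-3}d^3x\,dz$
on a region $r\ge r_*$. At each $z$ we also have Hardy's inequality
$\int_{r\ge r_*}r^{-2}|\phi|^2d^3x\le4\int_{r\ge r_*}|\partial_r\phi|^2d^3x$.
The errors in Eq.(\ref{model}) are at most
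$Cr_*^{-\tau}(|\partial\phi|+|\phi|/r)$ there, so they can be absorbed when $r_*$
is large. We find
\beq
\int_{r\ge r_*}z^{-3}\Big(|\partial\phi|^2+\frac{|\phi|^2}{r^2}\Big)d^3x\,dz
\le C\|\hn\chi\|^2 .
\label{Hardy}
\eeq
For every compact $V\subset M$ this implies
\beq
\|\chi\|_{H^1(V)}\le C_V\|\hn\chi\| .
\label{Poincare}
\eeq
To see this, enlarge $V$ to a connected Lipschitz domain containing a ball in
$r>r_*$. If Eq.(\ref{Poincare}) failed, Rellich's theorem and Eq.(\ref{Hardy})
would give a nonzero $\hn$-parallel spinor on $V$ which vanishes on that ball.
This is impossible.

We turn to the charge at infinity and take $s=1$, writing $\hD=\hD_1$. Let $\xi$
be a constant unit spinor with $\gamma_5\xi=\xi$. On such spinors the $\alpha_a$
act as Pauli matrices up to an overall sign, so $v_a=\la\xi,\alpha_a\xi\ra$ runs
over the unit sphere. Let $\psi_0=z^{-1/2}\xi$ for large $\rho$, cut off so that
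it is supported in the end. By Eqs.(\ref{falloff}) and (\ref{model}), the bulk
integrand of $Q(\psi_0)$ is $O(z^{-3}\rho^{-2-2\tau})\,d^3x\,dz$ and the boundary
integrand is $O(r^{-2-2\tau})\,d^3x$. Both are integrable since $\tau>\frac12$.

We insert Eq.(\ref{conformal}) into $W_a$. The matrices $\gamma_a$, $\alpha_5$
and $\beta$ anticommute with $\gamma_5$, so their expectation values in $\xi$
vanish. This removes the term with $\lambda-1$. The Hermitian part of
$\gamma_{aj}\gamma_{lm}$ is $\delta_{jl}\delta_{am}-\delta_{al}\delta_{jm}$ plus
a multiple of $\beta$. Hence, in frame components,
\beq
W_a=-\tfrac12{\rm div}_{\tilde g}\,\tilde e_a
+\tfrac12(\tilde K_{ab}-\tilde K_{cc}\delta_{ab}-\tilde K_{55}\delta_{ab})v_b .
\eeq
The volume element of $\tilde g$ is $\lambda^{-1}\sqrt{\det\tilde g_{ab}}$, and so
\beq
{\rm div}_{\tilde g}\,\tilde e_a=-\tfrac12(\partial_bh_{ab}-\partial_ah_{bb})
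-\partial_a\lambda+O(\rho^{-1-2\tau}).
\eeq
The terms $\tilde K_{55}$ and $\partial_a\lambda$ are bounded by
Eqs.(\ref{choice}) and (\ref{dlambda}). The other terms differ from their values
at $z=1$ by $O(zr^{-2-\tau})$. Thus
\beq
W_a=\Big[\tfrac14(\partial_bh_{ab}-\partial_ah_{bb})
+\tfrac12(K_{ab}-K_{cc}\delta_{ab})v_b\Big]_{z=1}+O(zr^{-3/2-\tau}).
\label{flux}
\eeq

Now we integrate Eq.(\ref{Witten}) for $\psi_0+\chi$, $\chi\in{\cal C}_1$, with
the end truncated to $\Omega_n\times[1,z_1]$. The area element carries a factor
$z^{-3}$, and all $W_i$ are $O(\rho^{-1-\tau})$. So the flux through $z=z_1$
vanishes as $z_1\to\infty$. On the side we may use the Euclidean normal and area,
with an error of the size already present in Eq.(\ref{flux}). Since
$\int_1^\infty z^{-2}dz<\infty$, the total error tends to zero by
Eq.(\ref{admissible}). The main term is multiplied by
$\int_1^\infty z^{-3}dz=\frac12$. We arrive at
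\beq
2\pi(E+\vec P\cdot\vec v)=Q(\psi_0+\chi)-\|\hD(\psi_0+\chi)\|^2 .
\label{identity}
\eeq
The integrals on the right converge absolutely, and $\vec v$ is an arbitrary unit
vector. This proves that the limits (\ref{ADM}) exist and are independent of
$\Omega_n$.

It remains to remove the last term. Choose $\chi_n\in{\cal C}_1$ such that
$\hD\chi_n$ converges to the orthogonal projection of $-\hD\psi_0$ on the closure
of $\hD{\cal C}_1$ in $L^2$. By Eqs.(\ref{coercive}) and (\ref{Poincare}), the
$\chi_n$ are a Cauchy sequence for $Q$ and converge in $H^1_{\rm loc}$ to some
$\chi$, which obeys Eq.(\ref{Hardy}). Put $\psi=\psi_0+\chi$. Then
$\Psi=\hD\psi\in L^2$ is orthogonal to $\hD{\cal C}_1$. We have
\beq
\int_M\big[\la\hD_1\chi',\Psi'\ra+\la\chi',\hD_{-1}\Psi'\ra\big]
=\int_{\partial M}\la\gamma_\nu\chi',\Psi'\ra,\qquad
\gamma_\nu\Gamma_1\gamma_\nu=-\Gamma_{-1},
\eeq
for smooth $\chi',\Psi'$ with $\chi'$ of compact support. So $\Psi$ is a weak
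solution of $\hD_{-1}\Psi=0$ with $\Gamma_{-1}\Psi=\Psi$.

Here we use a standard local regularity theorem for Dirac-type
operators~\cite{BB}. If the tangential symbols $\gamma_\nu\gamma_a$ exchange a
subbundle with its orthogonal complement, then the boundary condition defined by
that subbundle is elliptic, and $L^2$ weak solutions of the homogeneous problem
are smooth up to the boundary. This applies to both $\Gamma_{\pm1}$. By
completeness there are smooth cut-offs $\zeta_n$ of compact support, eventually
equal to one on any compact set, with $\sup|d\zeta_n|\to0$. Then
$\zeta_n\Psi\in{\cal C}_{-1}$ and $\|\hD_{-1}(\zeta_n\Psi)\|\to0$.
Eqs.(\ref{coercive}) and (\ref{Poincare}) with $s=-1$ give $\Psi=0$. The limit
of Eq.(\ref{identity}) is therefore
\beq
2\pi(E+\vec P\cdot\vec v)=Q(\psi)\ge\|\hn\psi\|^2 .
\label{mass}
\eeq

Finally let the horizon meet a brane. The distances $y^1,y^2$ from the two faces
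describe $M$ near the corner as a quadrant times a closed surface, and
$dy^1,dy^2$ are orthonormal at the corner. We round off the quadrant with a fixed
smooth convex curve scaled by a small factor $\delta$, obtaining
$M_\delta\subset M$. Let $\varphi$ be the turning angle of the curve, which runs
from $0$ on the brane to $\pi/2$ on the horizon. On the rounded strip we put
$\theta=\pm\varphi$, with the sign of the horizon. Both $\Theta$ and
$|\nabla\theta|$ equal the curvature of the curve up to $O(1)$. Hence
$\mu_b-|j|\ge-C$ on a strip of volume $O(\delta)$, and Eq.(\ref{BDEC}) holds
elsewhere.

Near the corner the $\partial M_\delta$ are uniformly Lipschitz graphs in the
direction $\partial_{y^1}+\partial_{y^2}$. Integration along this direction
shows that Eq.(\ref{Poincare}) holds on $V\cap M_\delta$ uniformly in $\delta$.
The trace embedding $H^1\to L^3$ is uniform as well. H\"older's inequality gives
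\beq
\int_{\rm strip}|\chi|^2\le C\delta^{1/3}\|\hn\chi\|^2 .
\eeq
So $Q(\chi)\ge\frac12\|\hn\chi\|^2$ for small $\delta$ and both signs of $s$.
The preceding construction then yields a solution $\psi_\delta=\psi_0+\chi_\delta$
of $\hD\psi_\delta=0$ with $\|\hn\chi_\delta\|^2\le2\|\hD\psi_0\|^2$, and
Eq.(\ref{identity}) gives
$2\pi(E+\vec P\cdot\vec v)\ge\|\hn\psi_\delta\|^2-C\delta^{1/3}$. As
$\delta\to0$ a subsequence converges weakly in $H^1_{\rm loc}$ away from the
corner. The limit $\psi=\psi_0+\chi$ obeys Eq.(\ref{BC}) on each face and
$2\pi(E+\vec P\cdot\vec v)\ge\|\hn\psi\|^2$, and the left side of
Eq.(\ref{Hardy}) is finite. Only these properties are used below.

Taking $\vec v$ opposite to $\vec P$, we conclude that $E\ge|\vec P|$ in all
cases.

\section{Massless States}
\label{sec-massless}

We call a configuration massless if $E=|\vec P|$. This refers to its total
four-momentum and not to the Kaluza-Klein mass of a mode. We first show that
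$E=0$, and then that the configuration is an RS slice. In four-dimensional
gravity a null ADM momentum was excluded by Beig and Chru\'sciel~\cite{BC}. We
follow their idea of using the null direction defined by a parallel spinor, but
we cannot assume an energy condition or an integrable stress tensor on the brane.

Choose $\xi$ with $E+\vec P\cdot\vec v=0$. Then $\hn\psi=0$. In particular $\psi$
is smooth, and it extends to any corner by parallel transport. On the brane in
the end, the $\gamma_5=+1$ part of $\hn_a\psi=0$ reads
\beq
\big(D_a+\tfrac12K_{ab}\alpha_b\big)\psi=0,
\label{Sen}
\eeq
where $D$ is the connection of the induced three-metric. The coefficients are
$O(r^{-1-\tau})$. Integration along rays and great circles gives
$\psi=\xi'+O(r^{-\tau})$ for a constant $\xi'$. Eq.(\ref{Hardy}), restricted to
$1\le z\le2$, implies $\int_{z=1}r^{-2}|\psi-\xi|^2d^3x<\infty$ at large $r$.
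Hence $\xi'=\xi$, and the unit vector $n_a=\la\psi,\alpha_a\psi\ra/|\psi|^2$
equals $v_a+O(r^{-\tau})$.

The integrability condition of Eq.(\ref{Sen}) is
\beq
({\cal B}_{ec}+i{\cal E}_{ec})\alpha_c\psi=0,\qquad
{\cal B}_{ec}=\epsilon_{eab}D_aK_{bc}.
\label{integrability}
\eeq
Here ${\cal E}$ is a real multiple of the double dual of
${}^{(3)}R_{abcd}+K_{ac}K_{bd}-K_{ad}K_{bc}$, and so it is symmetric. The inner
product of Eq.(\ref{integrability}) with $\psi$ gives ${\cal E}_{ec}n_c=0$.
Contracting Eq.(\ref{integrability}) with $n_e$ then gives
$n_e{\cal B}_{ec}\alpha_c\psi=0$. Since $n_e{\cal B}_{ec}$ is real, it vanishes.

We rotate the coordinates so that $\vec v$ points along $x^3$, and let
$A,B=1,2$. The equation $n_e{\cal B}_{ec}=0$ implies
$\partial_BK_{AA}-\partial_AK_{AB}=O(r^{-2-2\tau})$. Therefore
\beq
K_{AA}=\partial_A\big(x^AK_{BB}-x^BK_{AB}\big)+O(r^{-1-2\tau}).
\label{divergence}
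\eeq
We evaluate $P_3$ on the flat cylinders $|x^3|\le L$, $|x_\perp|\le L^2$. They
satisfy Eq.(\ref{admissible}) as $L\to\infty$. The side has area $O(L^3)$ and
contributes $O(L^{1-2\tau})$. On the caps the integrand is $\mp K_{AA}$, and the
error in Eq.(\ref{divergence}) integrates to $O(L^{1-2\tau})$. Thus
\beq
8\pi P_3=-L^4\int_0^{2\pi}d\varphi\,
\Big[K_{BB}-\hat x^A\hat x^BK_{AB}\Big]_{x^3=-L}^{x^3=L}+O(L^{1-2\tau}),
\eeq
where $\hat x=(\cos\varphi,\sin\varphi)$ and $x_\perp=L^2\hat x$. The bracket is
bounded by $CL\sup|\partial_3K|=O(L^{-3-2\tau})$. Hence $P_3=O(L^{1-2\tau})$ for
all large $L$, so that $E=-P_3=0$ and $\vec P=0$.

Now every $\xi$ gives a parallel spinor. We obtain two of them, which are
independent everywhere and span a field of planes $\Pi$. On $\partial M$ the
plane $\Pi$ is the eigenspace $\Gamma_1=1$. The form $\la\psi,\beta\psi'\ra$ has
signature $(2,2)$, and $\hn$ preserves it because $A_i$ anticommutes with
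$\beta$. It vanishes on $\Pi$ at the boundary because $\Gamma_1$ also
anticommutes with $\beta$. So $\Pi$ is totally null everywhere.

To use this we introduce the bundle $\R p\oplus\R u\oplus TM$ of signature
$(2,4)$, with $p\cdot p=u\cdot u=-1$ and the metric connection
\beq
{\cal D}_Xp=X,\qquad{\cal D}_Xu=K(X),\qquad
{\cal D}_XY=\nabla_XY+K(X,Y)u+g(X,Y)p .
\label{ambient}
\eeq
The matrices $\frac12\gamma_{ij}$, $\frac12\alpha_i$, $-\frac12\gamma_i$,
$\frac12\gamma_0$ represent the generators of $so(2,4)=su(2,2)$ in the planes
$(e_i,e_j)$, $(u,e_i)$, $(p,e_i)$, $(p,u)$. In this representation ${\cal D}$
becomes $\hn$.

We recall the twistor correspondence~\cite{Penrose}. Totally null planes in
$\mathbb C^{2,2}$ correspond equivariantly to null lines $\R Z$ in $\R^{2,4}$.
The elements of $SU(2,2)$ which fix such a plane pointwise form the translation
group, generated by $Z\wedge Y$ with $Y\cdot Z=0$. For example, the plane
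$\gamma_\nu=1$ is annihilated by $\gamma_a(1-\gamma_\nu)$ and
$\gamma_0(1-\gamma_\nu)$, and it corresponds to $Z=p-\nu$.

The holonomy of ${\cal D}$ therefore consists of translations, and there is a
global parallel null vector $Z\neq0$. Put $f=-Z\cdot p$, so that
$df(X)=-Z\cdot X$. If $f$ and $df$ vanished at the same point, $Z$ would be a
multiple of $u$ there, which is not null. So $df\ne0$ wherever $f=0$. The
curvature ${\cal R}(X,X')$ of ${\cal D}$ has the form $Z\wedge Y$, and it
annihilates $p$ by Eq.(\ref{ambient}). This means $(Y\cdot p)Z+fY=0$, so the
curvature vanishes where $f\neq0$. By continuity ${\cal D}$ is flat on $M$.

Since $\Gamma_1=e^{-\theta\gamma_0/2}\gamma_\nu e^{\theta\gamma_0/2}$, on the
boundary we have
\beq
Z=c\,(\cos\theta\,p-\sin\theta\,u-\nu),\qquad f=c\cos\theta,\qquad
\nabla_af=0,\qquad\nabla_\nu f=c\ne0 .
\label{Zboundary}
\eeq
Thus $f$ is a nonzero constant on each connected brane and is zero on the
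horizon. In particular the two cannot meet. Let $\Sigma$ be the connected brane
which reaches our end, and normalize $f=1$ on it. Let $M_0$ be the component of
$\{f>0\}$ containing $\Sigma$.

Locally we complete $Z$ to a parallel frame $Z,Z',\ell_\mu$. Here $Z'$ is null,
$Z\cdot Z'=-1$, and the $\ell_\mu$ are a Lorentz frame orthogonal to both. For
the rest of this section $z$ and $x^\mu=(t,\vec x)$ denote the functions on
$M_0$ defined by
\beq
p=\frac1z\Big[Z'+x^\mu\ell_\mu+\tfrac12(x^\mu x_\mu+z^2)Z\Big],\qquad z=1/f .
\label{embedding}
\eeq
By Eq.(\ref{ambient}), $p$ is locally an isometric immersion into the hyperboloid
${\rm AdS}_5$, with normal $u$ and extrinsic curvature $K$, and $(x^\mu,z)$ are
Poincar\'e coordinates. The holonomy only shifts $x^\mu$ by constants. Hence
\beq
b=g+z^{-2}dt^2=z^{-2}(d\vec x^{\,2}+dz^2)
\eeq
is a globally defined metric on $M_0$. It is complete, because $b\ge g$ and
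$\log f$ is Lipschitz for $b$.

By Eq.(\ref{Zboundary}) the vector $\partial_z$ points inward along all of
$\partial M_0$. Its flow from $\Sigma$ defines an injective local isometry of the
complete warped product $\Sigma\times[1,\infty)$ into $(M_0,b)$, which takes
boundary to boundary. Such a map is a covering, so it is onto. Also $\Sigma$ is
complete for $d\vec x^{\,2}$, so it is the quotient of $\R^3$ by a discrete group
of translations. The asymptotic region of $\Sigma$ is simply connected and lifts
to one end of $\R^3$ for each group element. Since $\R^3$ has only one end, the
group is trivial. Hence $M_0$ is a spacelike graph $t(\vec x,z)$ over the whole
half-space $z\ge1$.

This holds for any choice of the Lorentz frame $\ell_\mu$. On $\Sigma$ the
components of $u$ in this frame converge at infinity, because $K_{ab}$ decays
faster than the inverse distance by a power $\tau$. We choose the frame so that
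the limit is the time axis. Then $t(\vec x,1)=o(|\vec x|)$.

It remains to show that the slice does not cross the Poincar\'e horizon $f=0$.
Suppose that $M_0\neq M$. Since $df\ne0$ at $f=0$, the closure of $M_0$ contains
a connected piece of the hypersurface $f=0$. The parallel frame extends to it,
and there $p=X^\mu\ell_\mu+c'Z$ with $X^\mu X_\mu=-1$. Two points of a spacelike
graph over a half-space satisfy
\beq
p\cdot p'=-1-\frac{(x-x')^\mu(x-x')_\mu+(z-z')^2}{2zz'}\le-1 .
\eeq
We let $p$ tend to the hypersurface and take $p'$ on $\Sigma$. Then
$\vec X\cdot\vec x'-X^0t(\vec x',1)\le c'-1$ for all $\vec x'\in\R^3$. This
forces $\vec X=0$. So $X^\mu$ is constant and $dp=Z\,dc'$ is null along the
hypersurface, which contradicts the positivity of $g$.

Consequently $M=M_0$. The data are a slice of the RS solution, and by
Eq.(\ref{Zboundary}) $N=p-Z$ is the normal of the RS brane. There is no horizon,
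and $\mu$, $J$, $\mu_b$ and $j$ vanish. This completes the proof of the result
stated in Sec.~\ref{sec-constraint}.

\section{Massive States}
\label{sec-massive}

Every other configuration has $E>|\vec P|$. We now construct exact data of any
positive mass, and check that the four-dimensional theorem does not cover them.
Outside the matter the brane will be a higher-dimensional analogue of Bryant's
catenoid cousin~\cite{Bryant}.

We take $K=0$, $\theta=0$, and the region $y\ge F(r)$ of the hyperbolic space
$y^{-2}(d\vec x^{\,2}+dy^2)$. The bulk is empty. Put $F'=\tan\varphi$, let
$\bar r=r/F$ be the area radius on the brane, and let $l$ be the radial arc
length. The angular and radial principal curvatures of the brane satisfy
\beq
\kappa=\cos\varphi+\frac{\sin\varphi}{\bar r},\qquad
\kappa_r=\cos\varphi+\frac{d\varphi}{dl}=\frac{d(\bar r\kappa)}{d\bar r},\qquad
\frac{d\bar r}{dl}=\cos\varphi-\bar r\sin\varphi .
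\eeq
Writing $\kappa=1+m(\bar r)/\bar r^3$ and $w=d\bar r/dl$, one finds
\beq
\mu_b=2\kappa+\kappa_r-3=\frac1{\bar r^2}\frac{dm}{d\bar r},\qquad
w^2=1-\frac{2m}{\bar r}-\frac{m^2}{\bar r^4}.
\label{example}
\eeq

Conversely, given $m_0>0$, choose a smooth nondecreasing $m(\bar r)$ which is
zero for small $\bar r$ and equals $m_0$ for large $\bar r$. We place the increase
far enough out that $w^2>0$, and take $w>0$. The equations above are solved by
\beq
\cos\varphi=\frac{\bar r^2\kappa+w}{1+\bar r^2},\qquad
\sin\varphi=\frac{\bar r(\kappa-w)}{1+\bar r^2},\qquad
\log F=-\int_{\bar r}^\infty\frac{\sin\varphi}{w}\,d\bar r,\qquad r=\bar rF .
\eeq
Since $dr/d\bar r=F\cos\varphi/w>0$, this is a smooth graph, and it is flat near
$r=0$. Near infinity $F$ is analytic in $1/r$, with $F=1-m_0/r+O(r^{-2})$. We
straighten the brane by $y=z\hat F$, where $\hat F=F(\sqrt{r^2+z^2-1})$. Then
\beq
\tilde g=\hat F^{-2}d\vec x^{\,2}+(dz+z\,d\log\hat F)^2 ,
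\eeq
which satisfies Eq.(\ref{falloff}) with $\tau=1$. On the brane
$h_{ab}=(2m_0/r)\delta_{ab}+O_1(r^{-2})$. Hence these data obey all our
assumptions and have $E=m_0$, $\vec P=0$.

Outside the matter the Gauss equation gives the scalar curvature of the brane,
\beq
{}^{(3)}R=-6+2\kappa^2+4\kappa\kappa_r=-\frac{6m_0^2}{\bar r^6}<0 .
\eeq
The effective four-dimensional energy density is thus negative in the whole
exterior, although the total energy is positive. The same construction with $m$
decreasing to $m_0<0$ gives $E<0$ with an empty bulk. So the condition
(\ref{BDEC}) cannot be dropped.

\section{Discussion}
\label{sec-discussion}

We have shown that the RS solution is the unique state of lowest energy among
asymptotically RS spin data obeying the dominant energy condition. This extends
the stability found in Ref.~\cite{MKL} from linearized modes to fields of
arbitrary strength. The role of the RS choice is taken over by
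Eq.(\ref{choice}). It makes the Witten integral converge, and it leaves only the
components along the brane in the charge (\ref{flux}). The positive-definite
quadratic forms of the mode analysis are replaced by the exact expression
(\ref{Q}). In particular, within our class there is no bubble of zero energy into
which the RS solution could decay.

We may also compare with the horoball data of Refs.~\cite{Chai1,AdL} in four
space dimensions. There $K=0$, and $h$, $z\partial h$, $z^2\partial^2h$ are
$O(z^\sigma\rho^{-2\sigma})$ with $\sigma>2$. Such data satisfy
Eq.(\ref{falloff}) with $\tau=1$ and have $E=0$. By Sec.~\ref{sec-massless}, the
only complete spin data of this kind which obey the energy conditions are RS
slices. The slower fall-off used here is therefore needed to include any
nontrivial configuration.

Finally, we note two limits of the result. The proof uses a spin structure, and
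we have not treated non-spin manifolds. Also, it concerns the energy of initial
data. It does not show that the nonlinear evolution exists globally, and it says
nothing about the curvature divergence at the Cauchy horizon found in
Ref.~\cite{SSM}.

\end{document}
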